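\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{On Finitary Exact Simulation of Stationary Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a centered stationary Gaussian field $X$ on $\Z^d$ and ask when it is a finitary factor of an iid process. This means that it can be generated by a translation-invariant rule which reads finitely many iid variables to produce each value. We prove that this is possible if and only if $X$ has a spectral density which is Riemann integrable and almost everywhere positive. If each value is only required up to an arbitrary, almost surely guaranteed tolerance, then Riemann integrability alone is necessary and sufficient. In particular, the massive Gaussian free field is a finitary factor for every mass, and fractional Gaussian noise is one exactly when $H\le 1/2$. The gradient of the massless free field is also a finitary factor. The construction is a spatial version of the record-breaker technique.
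\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_v)_{v\in\Z^d}$ be a centered stationary Gaussian field with spectral measure $\rho$ on $\T^d=\R^d/\Z^d$, so that $\E[X_uX_v]=\int e^{2\pi i(u-v)\cdot\theta}\rho(d\theta)$. If $\rho$ has a density $f$, then $X$ has the law of
\begin{equation}\label{eq:ma}
\sum_{u\in\Z^d}a(v-u)\,\xi_u,\qquad v\in\Z^d,
\end{equation}
where $\hat a=\sqrt f$ and the $\xi_u$ are iid standard normal. Unless $a$ has finite support, no finite number of the $\xi_u$ determines \eqref{eq:ma}, or even confines it to a bounded interval.

We ask whether some other translation-invariant rule produces each $X_v$ after reading a finite, random number of iid inputs. Such a rule is called a \emph{finitary coding}. It is an exact simulation scheme for the infinite field: coordinates are computed locally and in any order, and they fit together into a single sample. We will show that a finitary coding exists if and only if $\rho$ has a Riemann integrable density which is positive almost everywhere; see Theorem~\ref{thm:main}.

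As an illustration, take the field whose conditional law at each site is normal, with variance $1$ and mean $\varepsilon$ times the average of the neighbors. For $0<\varepsilon<1$ this is the massive Gaussian free field. Its spectral density is continuous and positive, so it has a finitary coding for every such $\varepsilon$. At the other extreme, there are fields with $1\le f\le2$ that have none.

We also treat \emph{tolerance enforced simulation} (TES). Here, for any $\delta>0$, finitely many inputs must determine $X_v$ up to an error which is at most $\delta$ with probability one. For this notion the criterion is Riemann integrability alone. Thus band-limited white noise has a TES coding but no finitary coding.

The problem of deciding which random fields have finitary codings has been studied since van den Berg and Steif \cite{BS} tied it to phase transitions. Codings are known for high-noise and spatially mixing Markov fields \cite{HSt,Sp}, for monotone models \cite{HS}, for gradients of certain low-temperature models \cite{RS}, and for many Poisson representable processes \cite{Sp2}. The main general obstruction is the large deviation bound of Marton and Shields \cite{MS}; see \cite{St,CGT} for recent work in this direction.

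For Gaussian fields, the closest result we know is due to Faipeur \cite{F}, who treats the Markov field above for small $\varepsilon$. He writes it as an explicit factor of an iid process and approximates it by finitely dependent fields. He obtains a finitary coding for a version of the model with truncated spins. To our knowledge, the existence of a finitary coding was open even for the untruncated massive free field, and no criterion was known for general Gaussian fields.

Our starting point is the record-breaker technique, as used by Liu, Blanchet, Dieker and Mikosch \cite{LBDM} for max-stable fields and random series. They sample the last index at which a term exceeds a prescribed bound, and they generate the terms consistently with that information. This truncates an infinite expression with certainty. We have to truncate at all sites at once, by a local rule, and the absence of records at one site changes the law at every other site. We deal with this by recording only \emph{even} information about the tail of the series. Conditioning on such information keeps the noise symmetric and strongly log-concave. Hence it creates no drift, however slowly the covariance decays.

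Several other ingredients come from earlier work. The extra randomization of our records follows Liggett, Schonmann and Stacey \cite{LSS}. Section~\ref{sec:final} is a form of coupling from the past \cite{PW}, with scale in the role of time. The need to exclude the influence of distant rare objects by local information also arises in \cite{Sp2}. The rounding step is Wilson's multishift coupler \cite{W}. The solution of the Kadison--Singer problem \cite{MSS} was used to build sampling sets in \cite{NOU,BoL}. Riemann integrability appears in the work of Halpern, Kaftal and Weiss \cite{HKW} on paving Laurent operators along arithmetic progressions. Our proof that $f$ must be positive uses the idea of information dimension \cite{GK}.

Section~\ref{sec:main} states the result and Section~\ref{sec:blocks} collects the building blocks. Section~\ref{sec:cert} introduces certificates for the tail of the field, and Section~\ref{sec:records} samples them by the record-breaker technique. Section~\ref{sec:final} completes the TES algorithm and Section~\ref{sec:exact} makes it exact. Section~\ref{sec:nec} proves that our conditions are necessary. Section~\ref{sec:examples} contains examples.

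\section{Main Result}\label{sec:main}

We write $\|v\|$ for the maximum norm on $\Z^d$ and $B(x,r)=\{v:\|v-x\|\le r\}$. The symbol $|\cdot|$ denotes the $\ell^2$ norm of a vector, the cardinality of a finite set, or the measure of a subset of $\T^d$. We put $\hat a(\theta)=\sum_va(v)e^{-2\pi iv\cdot\theta}$.

The \emph{input} is an iid family $U=(U_v)_{v\in\Z^d}$ of uniform variables. Each $U_v$ is split into countably many independent variables, which we say are \emph{stored at} $v$. Let $\mathcal F_r=\sigma(U_v:\|v\|\le r)$.

\begin{definition}\label{def}\rm
A real function $Y$ of $U$ is \emph{$\delta$-determined} if there are events $G_r\in\mathcal F_r$ and $\mathcal F_r$-measurable variables $Y_r$ such that
\[
\PP(G_r)\to1\qquad\text{and}\qquad |Y-Y_r|\le\delta\ \text{ a.s. on }G_r.
\]
It is \emph{finitary} if it is $0$-determined. It is \emph{approximable} if it is $\delta$-determined for every $\delta>0$.

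A \emph{coding} of $X$ is a measurable map $F$, commuting with translations, such that $F(U)$ has the law of $X$. It is a \emph{finitary coding} if $F(U)_0$ is finitary, and a \emph{TES coding} if $F(U)_0$ is approximable.
\end{definition}

In other words, one reads growing boxes until some $G_r$ occurs, and returns $Y_r$. When $X_0$ has no atoms, $F$ is a TES coding exactly when every level set $\{v:F(U)_v>t\}$ is a finitary factor in the usual finite-valued sense.

We consider the following conditions.
\begin{enumerate}
\item[A1)] The measure $\rho$ has a density $f$ which is Riemann integrable, that is, bounded and continuous at almost every point.
\item[A2)] This density is positive almost everywhere.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $X$ be a centered stationary Gaussian field on $\Z^d$, $d\ge1$, with $\Var X_0>0$.
\begin{enumerate}
\item[(i)] $X$ has a TES coding if and only if {\rm A1)} holds.
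\item[(ii)] $X$ has a finitary coding if and only if {\rm A1)} and {\rm A2)} hold.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The theorem is about existence. Our algorithms may apply any measurable function to the finitely many inputs they have read. We make no claim about the number of arithmetic operations or the tail of the coding radius.
\end{remark}

\section{Building Blocks For the Algorithm}\label{sec:blocks}

To show that a variable is $\delta$-determined, it suffices to compute it within $\delta$ by a procedure that a.s.\ stops after finitely many requests. Each request is for a finitary variable or for an approximation of an approximable one, and it may depend on earlier answers. In particular, finite sums, finite products and uniform limits of approximable variables are approximable.

All constructions below commute with translations. Ties are broken lexicographically, and separate constructions use independent parts of the input.

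\subsection{Bounding white noise at all distances}

Let $\xi$ be standard normal and let $E$ be an independent standard exponential variable. Writing down the joint density gives two mixture representations of $\xi$.
\begin{enumerate}
\item[(a)] Given $T=(\xi^2+4E)^{1/2}$, the density of $\xi$ is proportional to $e^{-x^2/4}\one(|x|\le T)$.
\item[(b)] Given $T=(\xi^2+2E)^{1/2}$, the variable $\xi$ is uniform on $[-T,T]$.
\end{enumerate}
In both cases $\E e^{T^2/8}\le3$, so $\PP(T>t)\le3e^{-t^2/8}$.

Enumerate $\Z^d$ as $w_1,w_2,\ldots$ in order of nondecreasing norm. Store independent standard exponentials $E_{v,i}$ at $v$, and put $H_{v,i}=8(i+E_{v,i})$.

\begin{lemma}\label{lem:T}
For either law of $T$, there is an iid field $(T_u)$ of finitary variables with this law such that $T_{v+w_i}\le H_{v,i}$ for all $v$ and $i$.
\end{lemma}

\begin{proof}
The variables $\underline H_u=\min_iH_{u-w_i,i}$ are iid with a continuous law. They are finitary because $H_{v,i}\ge8i$. We have
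\[
\PP(\underline H_u>8s)=\exp\Big(-\sum_i(s-i)_+\Big).
\]
This equals $1$ for $s\le1$, and it is at least $e^{-s^2/2}\ge3e^{-8s^2}$ for $s>1$. So $\underline H_u$ stochastically dominates $T$, and the quantile transform gives $T_u\le\underline H_u$.
\end{proof}

Thus the input at a single site bounds the whole field $T$. This lets us truncate rapidly convergent series.

\begin{lemma}\label{lem:far}
Let $T^1,T^2,\ldots$ be fields as in Lemma~\ref{lem:T}. Let $\zeta^k_u$ and $\beta^k_w$ be approximable, with $|\zeta^k_u|\le T^k_u$ and $|\beta^k_w|\le\mu_k(w)$. Suppose that the $\mu_k$ are deterministic and $\sum_{k,w}\mu_k(w)(1+\|w\|)^d<\infty$. Then $\sum_{k,w}\beta^k_w\zeta^k_{v+w}$ is approximable for each $v$.
\end{lemma}

\begin{proof}
The term with index $(k,w_i)$ is bounded by $\mu_k(w_i)H^k_{v,i}$. These bounds are functions of $U_v$. Their sum has finite mean, since $i\le(2\|w_i\|+1)^d$. So $U_v$ identifies finitely many terms outside which the series is at most $\delta/2$. Approximate the sum of those terms within $\delta/2$.
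\end{proof}

\subsection{Rounding}

Let $c>0$, let $T$ have law (b), and let $V$ be an independent uniform variable. Define $\textsc{Round}(y)$ to be the point of $2cT(\Z+V)$ nearest to $y$; see \cite{W}.

\begin{lemma}\label{lem:round}
Let $y$ be independent of $(T,V)$. Then $\zeta=(\textsc{Round}(y)-y)/c$ is standard normal, independent of $y$, and satisfies $|\zeta|\le T$. If $y$ is approximable and $T,V$ are finitary, then $\textsc{Round}(y)$ is finitary.
\end{lemma}

\begin{proof}
Given $(y,T)$, the variable $\zeta$ is uniform on $[-T,T]$. Almost surely $y$ is not a midpoint of the lattice, so a good enough approximation of $y$ identifies the nearest point.
\end{proof}

\subsection{Nested cells}

A \emph{net at scale $r$} is built as follows. Give the sites iid uniform marks and treat them in increasing order of their marks. A site becomes a \emph{center} if no earlier center lies within distance $r$. The \emph{owner} of a site is its nearest center, which is within distance $r$. Each center in turn also receives one of $m=16^d$ colors, chosen uniformly among those not yet used within distance $8r$. A color is always available, because $B(x,8r)$ contains at most $16^d$ centers. By symmetry, the color of the owner of a given site is uniform.

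All these quantities are finitary. Indeed, they depend only on sites reached by paths with bounded steps and decreasing marks. There are at most $C^n$ candidate paths with $n$ sites, and each is decreasing with probability at most $1/n!$.

Given positive integers $r_k$ with $r_{k+1}\ge8r_k$, take independent nets at the scales $r_k$. For a center $x$ of level $k$, define the \emph{cell} $D_k(x)$ recursively. It is the union of $B(x,3r_k)$ and all cells of lower level and the same color that meet this box.

\begin{lemma}\label{lem:cells}
We have $B(x,3r_k)\subset D_k(x)\subset B(x,4r_k)$. Two distinct cells of the same color are disjoint or nested, and they are disjoint if they have the same level. Almost surely, for each color and each residue modulo $3$, every finite set lies in infinitely many cells of that color whose level has that residue.
\end{lemma}

\begin{proof}
By induction, cells of lower level have diameter at most $8r_{k-1}\le r_k$. This gives the inclusions, and hence disjointness within a level.

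Let $D$ be a lower cell of the same color that meets $D_k(x)$. Either $D$ meets $B(x,3r_k)$, or it meets a lower cell $D'$ which does. In the second case $D$ and $D'$ are nested, so either $D\subset D'$ or $D$ meets the box. In all cases $D\subset D_k(x)$.

Finally, the cell of the owner of $0$ at level $k$ contains $B(0,2r_k)$. Its color is uniform and independent across levels.
\end{proof}

The number
\[
n_k=k(8r_k+1)^d
\]
bounds both the number of sites and the number of cells of the same color in a cell of level $k$.

\section{Certificates for the Tail of the Field}\label{sec:cert}

In Sections \ref{sec:cert}--\ref{sec:final} we assume A1). We may take $f$ even and, after scaling, $0\le f\le1$.

\subsection{Splitting the spectral density}

The radii $r_k$ are chosen together with the constants
\begin{equation}\label{eq:const}
\epsilon_1=1,\qquad \kappa_k=2^{-k-7}\epsilon_k^2,\qquad \Delta_k=2^{-(k+2)n_k},\qquad \epsilon_{k+1}=\frac{\epsilon_k\Delta_k}{4n_k^{3/2}}.
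\end{equation}

\begin{lemma}\label{lem:split}
There are real even kernels $a_k,p_k$ and radii $r_k$ with $r_{k+1}\ge8r_k$ such that, with $h_k=f-\sum_{l\le k}\hat a_l^2$ and $b_k=a_k\one_{B(0,r_k)}$:
\begin{enumerate}
\item $\hat a_k$ is smooth, $h_k\ge0$ and $\int h_k\le\epsilon_k^2$;
\item $p_k$ is supported in $B(0,r_k)$, $0\le\hat p_k\le1$, $|p_k|^2\le\kappa_k$ and $(1-\hat p_k)^2h_k\le\kappa_k$;
\item $\sum_w|a_k(w)-b_k(w)|(1+\|w\|)^d\le\kappa_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
At step $k$ we know $\epsilon_k$ and the even Riemann integrable function $h_{k-1}$. Smoothing a lower step function for $\sqrt{h_{k-1}}$ and symmetrizing, we find a smooth even $\hat a_k$ with $0\le\hat a_k\le\sqrt{h_{k-1}}$ and $\int h_k<\kappa_k^2$.

Since $h_k$ is Riemann integrable, there is a continuous even $\bar h\ge h_k$ with $\int\bar h<\kappa_k^2$. The function $q=\min(1,\bar h/\kappa_k)$ satisfies $\int q^2<\kappa_k$ and $(1-q)^2\bar h\le\kappa_k/4$. Let $\hat p_k$ be a Fej\'er mean of $q$ of high order. Finally take $r_k$ large, using the rapid decay of $a_k$.
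\end{proof}

Thus $f=\sum_k\hat a_k^2$ almost everywhere. By (3), $|\hat b_l-\hat a_l|\le\kappa_l$, and therefore
\begin{equation}\label{eq:Sk}
S_k:=\sum_{l>k}\hat b_l^2\le2h_k+2\kappa_k\le4,\qquad \sum_{l>k}|b_l|^2\le\int h_k\le\epsilon_k^2.
\end{equation}

\subsection{Sources, tests and labels}

The \emph{environment} consists of the colored nets at scales $r_k$ and of independent fields $T^1,T^2,\ldots$ from Lemma~\ref{lem:T} with law (a). Given the environment, let the \emph{noise} variables $\xi^k_u$ be independent, with densities proportional to $e^{-x^2/4}\one(|x|\le T^k_u)$. Unconditionally they are iid standard normal. Hence
\begin{equation}\label{eq:X}
X=\sum_kb_k*\xi^k+\sum_k(a_k-b_k)*\xi^k
\end{equation}
has spectral density $f$. Our task is to generate the noise from the input so that $X_v$ is approximable. Lemma~\ref{lem:far} will take care of the second sum.

We divide the first sum into $3m$ \emph{classes}. The class of $\xi^k_u$ consists of the color of the level-$k$ owner of $u$ and the residue of $k$ modulo $3$. Classes are independent given the environment, and we treat them separately. Fix a color and a residue $j$, and condition on the environment. Cells of this color are called \emph{sources} if their level is $j$ modulo $3$, and \emph{tests} if it is $j+1$ modulo $3$. All other cells are ignored from now on.

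A source $C=D_k(x)$ carries the vector $\xi_C$ of those $\xi^k_u$ for which $x$ owns $u$. It contributes the field $Y^C=\sum_ub_k(\cdot-u)\xi^k_u$, summed over these $u$, which is supported in $C$. The field of the class is $Y=\sum_CY^C$. The \emph{tail} of a cell $D$ is
\[
Z^D=\sum_{C\supsetneq D}Y^C\big|_D\in\R^D.
\]

For a test $Q=D_k(x)$ and $z\in\R^Q$, define a seminorm by
\[
\|z\|_Q^2=\frac2{\epsilon_k^2}\Big(|p_k|^2\sum_{v\in Q}z_v^2+\sum_{v\in B(x,2r_k)}(z-p_k*z)_v^2\Big).
\]
Writing $z=p_k*z+(z-p_k*z)$ and using $0\le\hat p_k\le1$, we get
\begin{equation}\label{eq:norm}
\max_{v\in B(x,2r_k)}|z_v|\le\epsilon_k\|z\|_Q,\qquad \|z\|_Q\le\frac{2|z|}{\epsilon_k}.
\end{equation}
Moreover, for every finitely supported value $\xi$ of the noise of the class,
\begin{equation}\label{eq:bessel}
\sum_Q\|Z^Q\|_Q^2\le\frac{|\xi|^2}8.
\end{equation}
To see this, note that the tests of level $k$ are disjoint. Their tails are restrictions of the single field $Z=\sum_{l>k}b_l*\xi^l$, in which the noise of other classes is set to zero. We have $|\hat Z|^2\le S_k\sum_l|\hat\xi^l|^2$. By \eqref{eq:Sk} and Lemma~\ref{lem:split}(2), both $|p_k|^2S_k$ and $(1-\hat p_k)^2S_k$ are at most $4\kappa_k$. So level $k$ contributes at most $16\kappa_k\epsilon_k^{-2}|\xi|^2=2^{-k-3}|\xi|^2$.

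Given the noise, each test receives an independent \emph{label} $\omega_Q\in\{0,1\}$ with
\begin{equation}\label{eq:label}
\PP(\omega_Q=1\mid\xi)=\tfrac12\big(1-\|Z^Q\|_Q^2\big)_+.
\end{equation}
By \eqref{eq:norm}, the label $1$ certifies that the tail is at most $\epsilon_k$ on $B(x,2r_k)$. We will sample the labels first and the noise afterwards.

\subsection{Conditioning on labels}

The \emph{content} of a cell $D$ consists of the noise and the labels of all cells contained in $D$, including $D$ itself. We write $\omega_{[D]}$ for these labels. Let $\PP_{D,z}$ be the law of the content when $Z^D$ is replaced by $z\in\R^D$, and put
\[
\pi_D(s;z)=\PP_{D,z}(\omega_{[D]}=s),\qquad \pi_D(s)=\pi_D(s;0).
\]

A label depends on the noise only through sources that contain its test. This gives the following \emph{Markov property}, in the full model and also under each $\PP_{D,z}$. Let $D_1,D_2,\ldots$ be disjoint cells, and condition on the noise and labels of all cells not contained in any of them. Then the contents of the $D_i$ are independent, with laws $\PP_{D_i,Z^{D_i}}$.

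The function $t\mapsto\frac12(1-t^2)_+$ is $1$-Lipschitz. Hence \eqref{eq:norm} gives, for $D$ of level $k$,
\begin{equation}\label{eq:lip}
|\pi_D(s;z)-\pi_D(s;z')|\le\frac{2n_k}{\epsilon_k}\,|z-z'|.
\end{equation}

We use the Brascamp--Lieb inequality \cite[Thm.~5.1]{BL} in the following form. If a probability density on $\R^n$ is the product of $e^{-|x|^2/(2\sigma^2)}$ and a log-concave function, then each linear form $\langle h,\cdot\rangle$ has variance at most $\sigma^2|h|^2$.

\begin{proposition}\label{prop:post}
Let $D$ be a cell of level $k$ and let $Q\subseteq D$ be a test of level $l$.
\begin{enumerate}
\item $\pi_D(s)\ge4^{-n_k}$ for every $s$.
\item If the event $\mathcal E$ prescribes some labels in $D$, none of them in $\omega_{[Q]}$, then
\[
\PP_{D,0}(\omega_{[Q]}=s\mid\mathcal E)\ge(1-2^{-l|Q|})\,\pi_Q(s)\quad\text{for every }s.
\]
\item In the full model, $|\PP(\omega_{[Q]}=s)-\pi_Q(s)|\le\Delta_l$ for every $s$.
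\end{enumerate}
\end{proposition}

\begin{proof}
Work under $\PP_{D,0}$, where the noise $\xi$ is a finite vector. Let $\mathcal E$ be any event of positive probability that prescribes some of the labels. The likelihoods of the labels $1$ and $0$ at a test $Q'$ are $g_1(t)$ and $g_0(t)$, where $t=\|Z^{Q'}\|_{Q'}^2$ and
\[
g_1(t)=\tfrac12(1-t)_+,\qquad g_0(t)=\tfrac12(1+\min(t,1)).
\]
For $g=g_0$ and $g=g_1$, the function $\log g(t)-t$ is concave and nonincreasing on $[0,\infty)$. Since $t$ is a convex function of $\xi$, the function $g(t)e^{-t}$ is log-concave in $\xi$.

The density of $\xi$ given $\mathcal E$ is therefore a product of three factors: $e^{-|\xi|^2/8}$, an even log-concave function, and
\[
\exp\Big(-\tfrac18|\xi|^2+\sum_{Q'}\|Z^{Q'}\|_{Q'}^2\Big),
\]
where the sum is over the prescribed labels. The last factor is even, and it is log-concave by \eqref{eq:bessel}. So $\xi$ has conditional mean zero, and $\E[\langle h,\xi\rangle^2\mid\mathcal E]\le4|h|^2$.

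The tail of $Q$ involves only levels $l+2$ and higher. By \eqref{eq:Sk},
\begin{equation}\label{eq:tail}
\E\big[|Z^Q|^2\mid\mathcal E\big]\le4n_l\,\epsilon_{l+1}^2.
\end{equation}

If $\mathcal E$ does not involve $\omega_Q$, then \eqref{eq:norm}, \eqref{eq:label} and \eqref{eq:tail} give
\[
\PP_{D,0}(\omega_Q=1\mid\mathcal E)\ge\tfrac12\big(1-16n_l\epsilon_{l+1}^2/\epsilon_l^2\big)\ge\tfrac14.
\]
The label $0$ always has conditional probability at least $1/2$. Revealing the labels one at a time proves (1).

In the setting of (2), the Markov property shows that the conditional probability is $\E[\pi_Q(s;Z^Q)\mid\mathcal E]$. By \eqref{eq:lip} and \eqref{eq:tail}, it differs from $\pi_Q(s)$ by at most $4n_l^{3/2}\epsilon_{l+1}/\epsilon_l=\Delta_l$. By (1) applied to $Q$, we have $\Delta_l\le2^{-l|Q|}\pi_Q(s)$. This proves (2).

In the full model the noise variables are independent and centered, with variance at most $2$. So \eqref{eq:tail} holds without conditioning, and the same computation proves (3).
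\end{proof}

\section{Record-Breaker Technique for the Labels}\label{sec:records}

Store independent Bernoulli variables $I_{v,k}$ with means $2^{-k}$ at each site $v$. We say that a test $Q$ of level $k$ \emph{breaks a record} if $I_{v,k}=1$ for all $v\in Q$. This has probability $\delta_Q=2^{-k|Q|}$. By the Borel--Cantelli lemma,
\[
N_v=\max\big(\{0\}\cup\{k:I_{v,k}=1\}\big)
\]
is finite. It is a function of $U_v$ alone, and no test which contains $v$ and has level above $N_v$ breaks a record.

In the following function, the random choices for $Q$ use variables reserved for $Q$ and stored at its center. Repeated calls therefore return the same output.

\medskip
\noindent\textbf{Function} \textsc{SampleLabels}$(Q)$\textbf{: Samples $\omega_{[Q]}$ from $\pi_Q$}

Step 1: List the maximal tests $Q_1,\ldots,Q_n$ strictly inside $Q$.

Step 2: For $i=1,\ldots,n$

Step 3: \quad If $Q_i$ does not break a record, $s_i\leftarrow\textsc{SampleLabels}(Q_i)$.

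Step 4: \quad Else sample $s_i$ from the law
\[
\delta_{Q_i}^{-1}\Big(\PP_{Q,0}\big(\omega_{[Q_i]}=\cdot\mid\omega_{[Q_1]}=s_1,\ldots,\omega_{[Q_{i-1}]}=s_{i-1}\big)-(1-\delta_{Q_i})\pi_{Q_i}\Big).
\]

Step 5: Return $s_1,\ldots,s_n$, together with a fair coin as the label of $Q$.
\medskip

Step 4 is a probability distribution by Proposition~\ref{prop:post}(2).

\begin{proposition}\label{prop:labels}
There is a finitary family of labels with the following properties. Given the environment, it has the law defined by \eqref{eq:label}. For each $v$ and each test $Q\ni v$ of level above $N_v$, it agrees inside $Q$ with $\textsc{SampleLabels}(Q)$.
\end{proposition}

\begin{proof}
We first show by induction on the level that the output has law $\pi_Q$. The record indicators of the $Q_i$, the outputs for the $Q_i$ and the choices made for $Q$ use disjoint input variables. So Steps 3 and 4 together draw $s_i$ from its conditional law under $\PP_{Q,0}$. Under that law the tail of $Q$ is zero, so $\omega_Q$ is an independent fair coin.

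Let $Q\ni v$ have level above $N_v$. Neither $Q$ nor any test containing it breaks a record. Hence the outputs for all larger tests agree inside $Q$ with the output for $Q$. By Lemma~\ref{lem:cells}, this defines a label for every test. To compute it, choose a site $v$ of the test, read $N_v$, and search for a test containing it whose level exceeds $N_v$. Thus the labels are finitary.

Let $Q\ni0$ have level $k$. The labels just defined differ inside $Q$ from $\textsc{SampleLabels}(Q)$ with probability at most $\PP(N_0\ge k)$. By Proposition~\ref{prop:post}(3), $\pi_Q$ is within $2^{n_k}\Delta_k$ of the required law in total variation. Both bounds tend to zero as $Q$ increases to $\Z^d$.
\end{proof}

\section{Final TES Algorithm and Proof of Sufficiency in Theorem~\ref{thm:main}(i)}\label{sec:final}

\subsection{Sampling the noise given the labels}

Fix the labels. For a source $C$ and $y\in\R^C$, let $L_C(y)$ be the probability of the observed labels in $C$ given that $Z^C+Y^C=y$, with the noise of smaller sources integrated out. It satisfies the Lipschitz bound \eqref{eq:lip}, for the same reason as $\pi_C$ does.

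The \emph{seed} of $C$ is an iid sequence of pairs $(\xi_{C,i},V_{C,i})$, generated from variables stored at its center. Here $\xi_{C,i}$ has the law of $\xi_C$ given the environment, and $V_{C,i}$ is an independent uniform variable. Let $Y^{C,i}$ be the field contributed by $\xi_{C,i}$.

\medskip
\noindent\textbf{Function} \textsc{SampleNoise}$(C,z)$\textbf{: Samples the noise in $C$ from $\PP_{C,z}$ given $\omega_{[C]}$}

Step 1: Find the first $i$ with $V_{C,i}<L_C(z+Y^{C,i})$, and set $\xi_C\leftarrow\xi_{C,i}$.

Step 2: For each maximal source $C'\subsetneq C$, run $\textsc{SampleNoise}(C',(z+Y^{C,i})|_{C'})$.
\medskip

Step 1 is acceptance/rejection with success probability $\pi_C(\omega_{[C]};z)$. When this is positive, the Markov property shows that the output has the stated law. It is positive for $z=0$ by Proposition~\ref{prop:post}(1).

We call a source $C$ of level $k$ \emph{stable} if the two sides of every comparison made during $\textsc{SampleNoise}(C,0)$, including the recursive calls, differ by more than $\Delta_k$.

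\begin{lemma}\label{lem:stable}
If $C$ is stable and $\max_v|z_v|\le\epsilon_{k+1}$, then $\textsc{SampleNoise}(C,z)$ and $\textsc{SampleNoise}(C,0)$ return the same noise. Given the environment and the labels, $C$ fails to be stable with probability at most $2^{-k}$.
\end{lemma}

\begin{proof}
As long as the two runs agree, the arguments of the likelihoods differ by a restriction of $z$. So the likelihoods differ by at most $2n_k^{3/2}\epsilon_{k+1}/\epsilon_k<\Delta_k$, and the next comparison has the same outcome in both runs.

Let $s$ be the observed labels in $C$, and let $s'$ be their restriction to a source $C'\subseteq C$. In the run with $z=0$, the expected number of trials at $C'$ is
\[
\frac1{\pi_C(s)}\,\E_{C,0}\Big[\frac{\one(\omega_{[C]}=s)}{\pi_{C'}(s';Z^{C'})}\Big]
\le\frac1{\pi_C(s)}\,\E_{C,0}\Big[\frac{\one(\omega_{[C']}=s')}{\pi_{C'}(s';Z^{C'})}\Big]\le\frac1{\pi_C(s)}\le4^{n_k}.
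\]
Given the past, each trial violates stability with probability at most $2\Delta_k$. There are at most $n_k$ sources in $C$. So the expected number of violations is at most $2\Delta_kn_k4^{n_k}=2n_k2^{-kn_k}\le2^{-k}$.
\end{proof}

\subsection{The full algorithm}\mbox{}

\medskip
\noindent\textbf{Algorithm Y: Samples $Y_v$ within $\epsilon_{k_0}$, together with the noise near $v$}

Step 1: Examine the source levels $k\ge k_0$ in turn, until the following hold:
\begin{itemize}
\item the owners of $v$ at levels $k$ and $k+1$ both have the color of the class, with cells $C$ and $Q$ respectively;
\item $\omega_Q=1$, where the labels are those of Proposition~\ref{prop:labels};
\item $C$ is stable.
\end{itemize}

Step 2: Run $\textsc{SampleNoise}(C,0)$. Return its output and $\sum_{C'\subseteq C}Y^{C'}_v$.
\medskip

\begin{proposition}\label{prop:Y}
Algorithm Y stops almost surely. Its outputs, for all $v$ and $k_0$, are restrictions of one noise configuration, which has the required law given the environment. For this configuration every $\xi_C$ is finitary and every $Y_v$ is approximable.
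\end{proposition}

\begin{proof}
\emph{Termination.} The first condition has probability $m^{-2}$, independently over the source levels, so it holds infinitely often. For $k\ge N_v$, the label $\omega_Q$ is the fair coin of Step 5 of \textsc{SampleLabels}. These coins are independent given the environment, so the first two conditions hold together infinitely often. By Lemma~\ref{lem:stable} and Borel--Cantelli, all sufficiently large sources containing $v$ are stable.

\emph{A coupling.} Given the environment, take noise and labels with the joint law of Section~\ref{sec:cert}. Adjoin seeds, independently for the different sources. The seed of $C$ is drawn from its conditional law given that Step 1 of $\textsc{SampleNoise}(C,Z^C)$ returns $\xi_C$.

Condition on all labels, and on the noise and seeds of levels above $k$. By the Markov property, the vectors $\xi_C$ of level $k$ are then independent, and each has the law that Step 1 produces. Hence the seeds of level $k$ are conditionally independent and have their original laws. This holds for every $k$, so all seeds are independent of each other and of the labels. Thus environment, labels and seeds have the same joint law as in the algorithm. In this coupling, $\textsc{SampleNoise}(C,Z^C)$ returns the true noise in $C$.

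\emph{Correctness.} Let $C$ and $Q=D_{k+1}(x)$ be the cells found in Step 1. Then $C\subset B(v,5r_k)\subset B(x,2r_{k+1})$, and $Z^C$ is the restriction of $Z^Q$. Since $\omega_Q=1$, we have $\max_u|Z^C_u|\le\epsilon_{k+1}$. By stability, $\textsc{SampleNoise}(C,0)$ also returns the true noise in $C$. The returned sum therefore differs from $Y_v$ by $|Z^C_v|\le\epsilon_{k_0}$.

Any given source containing $v$ lies in $C$ once $k_0$ is large. So the true noise is almost surely a function of the environment, labels and seeds, and Algorithm Y computes this function. It requests only finitely many finitary variables.
\end{proof}

Run the construction for each of the $3m$ classes. All the $\xi^k_u$ are then finitary, and the first sum in \eqref{eq:X} is approximable at every site. The second sum is approximable by Lemmas \ref{lem:far} and \ref{lem:split}(3). Thus A1) implies the existence of a TES coding.

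\section{From Tolerance Enforced to Exact Simulation}\label{sec:exact}

We now assume A1) and A2). Let $O$ be the set of points near which $f$ is bounded below by a positive constant. It is open and symmetric. It has full measure, because it contains every continuity point of $f$ at which $f>0$.

Summing smooth bumps with small coefficients, we find a smooth even $\phi\ge0$ which is positive exactly on $O$ and satisfies $\phi^2\le f$. Let $\Phi$ be the convolution operator with symbol $\phi$. Then $X$ has the law of $X'+\Phi W$, where $W$ is white noise and $X'$ is independent of $W$ with spectral density $f-\phi^2$. By Section~\ref{sec:final}, $X'$ has a TES coding.

We will use $W$ to round the coordinates of $X$ in successive stages, without disturbing those already rounded. If $f$ is bounded away from zero, one may take $\phi$ constant and apply Lemma~\ref{lem:round} once at each site. In general the stages must be chosen with care.

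\subsection{Choosing the stages}

We use the theorem of Kyng, Luh and Song \cite{KLS}, which extends \cite{MSS}. It states that for any vectors $u_1,\ldots,u_n$ in a Euclidean space there are signs $s_i\in\{-1,1\}$ such that, in operator norm,
\begin{equation}\label{eq:KLS}
\Big\|\sum_is_iu_iu_i^{\top}\Big\|\le4\,\Big\|\sum_i(u_iu_i^{\top})^2\Big\|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:stages}
There are random sets $\Z^d=R_0\supset R_1\supset\cdots$ with finitary indicators and almost surely empty intersection, and deterministic $\lambda_k>0$, such that
\begin{equation}\label{eq:sampling}
\lambda_k|z|\le|\Phi z|+|\one_{R_k}z|\qquad\text{for all }z\in\ell^2(\Z^d).
\end{equation}
\end{lemma}

\begin{proof}
Take $\lambda_0=1$. Suppose that $R_k$ is given, and let $\kappa>0$ be small. The set $\T^d\setminus O$ is compact and null. Taking a Fej\'er mean of a suitable bump, we find a finitely supported real even $p$ with $0\le\hat p\le1$, $|p|\le\kappa$, and $1-\hat p\le\kappa$ near this set. Then $1-\hat p\le\kappa+K\phi$ everywhere, for some constant $K$. Hence
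\[
|z-p*z|\le\kappa|z|+K|\Phi z|.
\]

Take a new net at a scale $r$ such that $p$ is supported in $B(0,r)$. For each center $x$, apply \eqref{eq:KLS} to the vectors $p(v-\cdot)$, where $v\in R_k$ is owned by $x$. These vectors are supported in $B(x,2r)$, and the right side of \eqref{eq:KLS} is at most $4\kappa$. Choose the signs $s_v$ by a fixed rule, and then multiply them all by one fair sign stored at $x$. Put $R_{k+1}=\{v\in R_k:s_v=1\}$. Each site survives each stage with probability $1/2$, so the intersection of the $R_k$ is empty.

Every site lies in at most $4^d$ of the boxes $B(x,2r)$. Therefore
\[
|\one_{R_k}(p*z)|^2-2|\one_{R_{k+1}}(p*z)|^2=-\sum_{v\in R_k}s_v(p*z)_v^2\le4^{d+1}\kappa|z|^2.
\]
It follows that
\[
|\one_{R_k}z|\le\sqrt2\,|\one_{R_{k+1}}z|+3|z-p*z|+2^{d+1}\sqrt\kappa\,|z|.
\]
Inserting this in \eqref{eq:sampling} gives
\[
\big(\lambda_k-3\kappa-2^{d+1}\sqrt\kappa\big)|z|\le(1+3K)|\Phi z|+\sqrt2\,|\one_{R_{k+1}}z|.
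\]
For small $\kappa$ this is the claim for $k+1$.
\end{proof}

\subsection{A triangular decomposition of the noise}

Let $\mathcal A$ be the set of random matrices $M=(M_{vu})$ which commute with translations of the input, have approximable entries, and satisfy
\[
\|M\|_*=\sum_w(1+\|w\|)^d\,\operatorname*{ess\,sup}|M_{0,w}|<\infty.
\]
This is a Banach algebra, closed under transposition, and $\|\cdot\|_*$ dominates the operator norm. It contains $\Phi$ and the projections $\one_{R_k}$. Put
\[
A_k=\Z^d\setminus R_k,\qquad \Gamma_k=\one_{A_k}\Phi^2\one_{A_k}+\one_{R_k}.
\]
By \eqref{eq:sampling}, $\Gamma_k\ge\min(1,\lambda_k^2)I$.

We claim that $\Gamma_k^{-1}\in\mathcal A$; compare \cite{J}. A Neumann series writes it as a uniform limit, in operator norm, of polynomials in $\Gamma_k$. So its entries are approximable. For their decay, fix a coordinate $j$ and conjugate $\Gamma_k$ by the diagonal unitary matrix with entries $e^{itv_j}$. The kernel of $\Phi$ decays rapidly, so the result is smooth in $t$ in operator norm, with deterministic bounds on all derivatives. The same is then true of its inverse. The $n$th derivative of the inverse at $t=0$ has entries $i^n(v_j-u_j)^n(\Gamma_k^{-1})_{vu}$. These are therefore bounded for every $n$, which proves the claim.

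Define
\[
\Psi=\sum_{k\ge1}c_k\,\Phi\one_{A_k}\Gamma_k^{-1}\one_{A_k\setminus A_{k-1}},\qquad M=\Phi\Psi,
\]
with constants $c_k>0$ so small that the $\|\cdot\|_*$ norms of the terms of $\Psi$ sum to at most $1/2$. The binomial series shows that $(I-\Psi\Psi^{\top})^{1/2}\in\mathcal A$. By the definition of $\Gamma_k$,
\begin{equation}\label{eq:tri}
M_{vu}=c_k\one(u=v)\qquad\text{for }u\in A_k\setminus A_{k-1},\ v\in A_k.
\end{equation}

\subsection{Proof of sufficiency in Theorem~\ref{thm:main}(ii)}

Use Lemma~\ref{lem:T} with law (b) twice. First generate white noise $W'_u=T'_u(2V'_u-1)$, with $V'_u$ uniform. By Lemma~\ref{lem:far}, the field
\[
X''=X'+\Phi(I-\Psi\Psi^{\top})^{1/2}W'
\]
has approximable coordinates. Then generate an independent field $(T_v)$ and uniform variables $(V_v)$.

\medskip
\noindent\textbf{Algorithm X: Defines $X_v$ for $v\in A_k\setminus A_{k-1}$, recursively in $k$}

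Step 1: $y_v\leftarrow X''_v+\sum_{u\in A_{k-1}}M_{vu}\zeta_u$.

Step 2: $X_v\leftarrow\textsc{Round}(y_v)$, using $c_k$, $T_v$ and $V_v$.

Step 3: $\zeta_v\leftarrow(X_v-y_v)/c_k$.
\medskip

The pairs $(T_v,V_v)$ used at stage $k$ are independent of the values $y_v$ of that stage and of all earlier $\zeta_u$. By Lemma~\ref{lem:round}, $\zeta$ is white noise, independent of $X'$, $W'$ and the sets $R_k$, and $|\zeta_v|\le T_v$. By \eqref{eq:tri},
\[
X=X''+M\zeta=X'+\Phi\big((I-\Psi\Psi^{\top})^{1/2}W'+\Psi\zeta\big).
\]
Given $X'$ and the sets $R_k$, the field in parentheses is white noise. So $X$ has spectral density $f$.

Suppose that $\zeta_u\one(u\in A_{k-1})$ is approximable for all $u$. At stage $k$, the value $y_v$ is then approximable by Lemma~\ref{lem:far}. So $X_v$ is finitary by Lemma~\ref{lem:round}, and $\zeta_v$ is approximable. The stage of each site is finite and finitary. By induction we have constructed a finitary coding.

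\section{Necessity of the Conditions}\label{sec:nec}

Normalize $\Var X_0=1$ and write $\chi(t)=e^{2\pi it}$. A set is \emph{$L$-separated} if its points are at mutual distances greater than $L$.

\subsection{Variances on separated sets}

\begin{lemma}\label{lem:sep}
Suppose that $X$ has a TES coding. For every $\epsilon>0$ there is an $L$ such that, for all finite $L$-separated sets $A$ and all $\theta\in\T^d$,
\begin{equation}\label{eq:sep}
(1-\epsilon)|A|\le\int\Big|\sum_{v\in A}\chi(v\cdot(x-\theta))\Big|^2\rho(dx)\le(1+\epsilon)|A|.
\end{equation}
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. Put
\[
\zeta_v=X_v\cos(2\pi v\cdot\theta)+X'_v\sin(2\pi v\cdot\theta),\qquad S_J=\sum_{v\in J}\zeta_v.
\]
Each $\zeta_v$ is standard normal, and the integral in \eqref{eq:sep} equals $\Var S_A$.

Fix a small $\delta>0$ and apply Definition~\ref{def} to $X$ and $X'$. For $L$ large, depending only on $\delta$, we obtain pairs $(G_v,\tilde\zeta_v)$ which are independent over $v\in A$. They satisfy $\PP(G_v^c)\le\delta$, and $|\zeta_v-\tilde\zeta_v|\le\delta$ on $G_v$.

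For the lower bound, independence and the Cauchy--Schwarz inequality give
\[
e^{\Var S_A/2}=\E e^{S_A}\ge\prod_{v\in A}\E\big[e^{\tilde\zeta_v-\delta}\one_{G_v}\big]\ge\big(e^{-2\delta}(e^{1/2}-e\sqrt\delta)\big)^{|A|}.
\]
This suffices for small $\delta$.

For the upper bound, let $\gamma\ge1$ be the maximum of $\Var S_J/|J|$ over nonempty $J\subset A$. Fix a maximizer $J$, and put $n=|J|$ and $t=\gamma^{-1/2}$. Let $J'$ be the random set of $v\in J$ for which $G_v$ fails, and let $p,q>1$ be conjugate exponents. By Cauchy--Schwarz and the maximality of $\gamma$,
\[
\E e^{qtS_{J'}}\le\sum_{K\subset J}\big(\E e^{2qtS_K}\big)^{1/2}\delta^{|K|/2}\le\big(1+e^{q^2}\sqrt\delta\big)^n.
\]
By independence,
\[
\E e^{ptS_{J\setminus J'}}\le\prod_{v\in J}\E\big[e^{pt(\tilde\zeta_v+\delta)}\one_{G_v}+\one_{G_v^c}\big]\le\big(e^{p^2t^2/2+2p\delta}+\delta\big)^n.
\]
Since $\E e^{tS_J}=e^{n/2}$, H\"older's inequality yields
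\[
\frac12\le\frac p{2\gamma}+3\delta+e^{q^2}\sqrt\delta.
\]
Choosing $p$ close to $1$ and then $\delta$ small gives $\gamma\le1+\epsilon$.
\end{proof}

\subsection{Riemann integrability}

For a measurable set $E\subset\T^d$, let $E^*$ be the closed set of points all of whose neighborhoods meet $E$ in positive measure. Let $\mathcal O$ be a nonempty bounded open set of real $d\times d$ matrices.

\begin{lemma}\label{lem:align}
Let $J\subset\Z^d$ be finite and let $E_j\subset\T^d$, $j\in J$, be measurable. If
\[
\{(\theta,M)\in\T^d\times\mathcal O:\ \theta+Mj\in E_j^*\text{ for all }j\in J\}
\]
has positive measure, then so does the same set with $E_j$ in place of $E_j^*$.
\end{lemma}

\begin{proof}
It suffices to replace one set $E_i^*$ by $E_i$, while the others are arbitrary measurable sets $K_j$. Substituting $x=\theta+Mi$, we write the two measures as $\int_{E_i^*}g$ and $\int_{E_i}g$, where
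\[
g(x)=\int_{\mathcal O}\prod_{j\ne i}\one_{K_j}\big(x+M(j-i)\big)\,dM.
\]
For $j\ne i$, the map $M\mapsto M(j-i)$ sends Lebesgue measure on $\mathcal O$ to a measure with bounded density on $\T^d$. Hence $|g(x)-g(x')|$ is at most a constant times
\[
\sum_{j\ne i}\|\one_{K_j}(x+\cdot)-\one_{K_j}(x'+\cdot)\|_{L^1},
\]
and $g$ is continuous. If $\int_{E_i^*}g>0$, the open set $\{g>0\}$ meets $E_i^*$. It then meets $E_i$ in positive measure.
\end{proof}

\begin{proposition}\label{prop:RI}
If $X$ has a TES coding, then {\rm A1)} holds.
\end{proposition}

\begin{proof}
Fix $\epsilon$, and take $L$ from Lemma~\ref{lem:sep}. Let $I\subset\T^d$ be a closed cube of side $1/(4L+2)$. Let $\mathcal O$ be a small neighborhood of $(2L+1)^{-1}$ times the identity matrix. Then $M^{\top}v\notin I-I$ for $M\in\mathcal O$ and $0<\|v\|\le L$. So for every $y\in\T^d$ the set
\[
A=\{v\in B(0,n):y+M^{\top}v\in I\}
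\]
is $L$-separated.

Let $\beta_j$ be the Fourier coefficients of $\one_I$. The weights $w_j=|\beta_j|^2/|I|$ are even in $j$ and sum to $1$, and $w_0>0$. Let
\[
F_n(x)=|B(0,n)|^{-1}\Big|\sum_{v\in B(0,n)}\chi(v\cdot x)\Big|^2
\]
be the Fej\'er kernel. As a function of $y$, the sum in \eqref{eq:sep} has $j$th Fourier coefficient $\beta_j\sum_{v\in B(0,n)}\chi(v\cdot(x-\theta+Mj))$. Integrating \eqref{eq:sep} over $y$ and using Parseval's identity, we obtain
\[
\Big|\sum_jw_j\,(F_n*\rho)(\theta+Mj)-1\Big|\le\epsilon.
\]
The term $j=0$ shows that $F_n*\rho\le(1+\epsilon)/w_0$ for all $n$. So $\rho$ has a bounded density $f$. Since $F_n*f\to f$ in $L^1$,
\begin{equation}\label{eq:riem}
\Big|\sum_jw_jf(\theta+Mj)-1\Big|\le\epsilon\qquad\text{for almost all }(\theta,M)\in\T^d\times\mathcal O.
\end{equation}

Let $\overline f(x)$ and $\underline f(x)$ be the limits of the essential supremum and infimum of $f$ over balls shrinking to $x$. They are upper and lower semicontinuous respectively, and $\underline f\le f\le\overline f$ almost everywhere. We claim that for every finite $J$,
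\begin{equation}\label{eq:env}
\sum_{j\in J}w_j\overline f(\theta+Mj)\le1+\epsilon\qquad\text{for almost all }(\theta,M).
\end{equation}
If not, there are rationals $t_j$ with $\sum_{j\in J}w_jt_j>1+\epsilon$ such that, on a set of positive measure, $\overline f(\theta+Mj)>t_j$ for all $j\in J$. We have $\{\overline f>t\}\subset\{f>t\}^*$. By Lemma~\ref{lem:align}, the inequalities $f(\theta+Mj)>t_j$ also hold together on a set of positive measure. As $f\ge0$, this contradicts \eqref{eq:riem}.

Integrate \eqref{eq:env} and let $J$ increase to $\Z^d$. Since $\epsilon$ is arbitrary, $\int\overline f\le1=\int f$. The same argument applied to $\|f\|_\infty-f$ gives $\int\underline f\ge1$. Hence $\underline f=f=\overline f$ almost everywhere. The bounded function $\overline f$ is continuous wherever it equals $\underline f$, so it is a Riemann integrable density of $\rho$.
\end{proof}

\subsection{Positivity}

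\begin{proposition}\label{prop:pos}
If $X$ has a finitary coding, then {\rm A2)} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:RI}, $\rho$ has a bounded density $f$. Every finite-dimensional marginal of $X$ is nondegenerate, because a nonzero trigonometric polynomial vanishes only on a null set.

Fix $\delta>0$, and choose $r$ with $\PP(G_r)\ge1-\delta$ in Definition~\ref{def}. Tile $\Z^d$ by cubes of side $\ell$. For a tile $b$, let $J_b$ be the set of $v$ such that $B(v,r)\subset b$ and the translate of $G_r$ to $v$ occurs. For $\ell$ large, $\E|J_b|\ge(1-2\delta)\ell^d$. Both $J_b$ and $X_{J_b}$ are functions of the input $U_b$ on the tile.

Let $Y=X+tW$, where $0<t<1$ and $W$ is independent white noise. Let $\Lambda$ be a cube made of tiles, and let $K_\Lambda$ be the covariance matrix of $X_\Lambda$. Write $\mathcal I$ for mutual information. The data processing inequality and the independence of the $U_b$ give
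\begin{align*}
\tfrac12\log\det(I+t^{-2}K_\Lambda)=\mathcal I(X_\Lambda;Y_\Lambda)&\ge\mathcal I(U_\Lambda;Y_\Lambda)\\
&\ge\sum_b\mathcal I(U_b;Y_b)\ge\sum_b\mathcal I(X_{J_b};Y_{J_b}\mid J_b).
\end{align*}

Given an event $\{J_b=J\}$ of positive probability, $X_J$ has a bounded density. So $Y_J$ has a density bounded uniformly in $t$, and its differential entropy is bounded below. Given also $X_J$, its entropy is $|J|\log(t\sqrt{2\pi e})$. Each term of the last sum is therefore at least $\E|J_b|\log(1/t)-C$, where $C$ does not depend on $t$.

By Szeg\H o's theorem, the empirical eigenvalue distribution of $K_\Lambda$ converges to the law of $f$ under Lebesgue measure as $\Lambda$ grows. Hence
\[
\frac12\int\log(1+f/t^2)\ge(1-2\delta)\log(1/t)-C\ell^{-d}.
\]
Divide by $\log(1/t)$ and let $t\to0$. This gives $|\{f>0\}|\ge1-2\delta$, and $\delta$ is arbitrary.
\end{proof}

A finitary coding is in particular a TES coding. So Propositions \ref{prop:RI} and \ref{prop:pos} complete the proof of Theorem~\ref{thm:main}.

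\section{Examples}\label{sec:examples}

Theorem~\ref{thm:main} decides the following cases directly.
\begin{enumerate}
\item The Markov field of the Introduction has $f(\theta)=(1-\frac\varepsilon d\sum_i\cos2\pi\theta_i)^{-1}$. It has a finitary coding for all $d\ge1$ and $|\varepsilon|<1$.
\item The massless free field, $d\ge3$, has unbounded spectral density. It has no TES coding.
\item Fractional Gaussian noise has a density that is continuous away from $0$ and comparable to $|\theta|^{1-2H}$. It has a finitary coding for $H\le1/2$, and no TES coding for $H>1/2$.
\item The process with $f=\one_{[-1/4,1/4]}$ has a TES coding but no finitary coding.
\item Let $E\subset\T^d$ be symmetric, open and dense, with $|E|<1$. The field with $f=1+\one_E$ has no TES coding, because $\overline f\equiv2$.
\end{enumerate}

Ray and Spinka \cite{RS} showed that several models without a finitary coding have gradients which do admit one. The free field behaves in the same way. Put
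\[
g(\theta)=(e^{2\pi i\theta_j}-1)_{j\le d},\qquad \mathbf e=g/|g|.
\]
The gradient of the massless free field is the $\R^d$-valued Gaussian field with matrix spectral density $\mathbf e\mathbf e^*$.

\begin{corollary}
For every $d\ge2$, the gradient of the massless Gaussian free field on $\Z^d$ has a finitary coding.
\end{corollary}

\begin{proof}
Let $c^2=1/(4d)$ and $f=1-c^2|g|^2\in[0,1]$. The gradient field has the law of $Y+c\nabla W$, where $W$ is white noise and $Y$ is independent of $W$ with spectral density $f\,\mathbf e\mathbf e^*$.

In Lemma~\ref{lem:split}, choose each $\hat a_k$ to vanish near the origin. Before choosing $r_k$, replace $a_k$ by the $\R^d$-valued kernel with Fourier transform $\hat a_k\mathbf e$, which is smooth and has norm $\hat a_k$. The noise remains scalar. Sections \ref{sec:cert}--\ref{sec:final} then apply unchanged, with Euclidean norms in place of absolute values. So $Y$ has a TES coding. Since $\mathbf e$ is parallel to $g$, we have $Y=\nabla y$ for a function $y$ defined up to a constant.

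Take an independent family of nested cells of one color from Lemma~\ref{lem:cells}. For a cell $D$, consider the functions on $D$ which sum to zero and are constant on each maximal proper subcell. Choose an orthonormal basis of this space by a fixed rule. All these basis functions $h$, taken over all cells, form an orthonormal system. By induction on the level, those belonging to cells contained in $D$ span the zero-sum functions on $D$.

Each $\langle h,y\rangle$ is approximable, and given the cells the $\langle h,W\rangle$ are iid standard normal. Lemma~\ref{lem:round}, applied independently for each $h$, produces finitary variables with the joint law of the $\langle h,y+cW\rangle$. Any two neighboring sites lie in a common cell. So each increment of $y+cW$ is a finite linear combination of these variables, with finitary coefficients.
\end{proof}

\end{document}
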